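\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{The diagonal property and the Albanese map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth variety $X$ has the \emph{diagonal property} (D) if its diagonal is the zero scheme of a section of a vector bundle of rank $\dim X$ on $X\times X$. Pragacz, Srinivas and Pati showed that a projective surface with finitely generated Picard group has (D) exactly when it carries a cohomologically trivial line bundle.

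We give a criterion valid for every smooth projective surface. Over $\C$ it becomes a condition on slopes if the Albanese image is a curve, and a single quadratic equation if the cotangent bundle is globally generated. We obtain complex surfaces with (D) that have no cohomologically trivial line bundle. We also construct, in characteristic $7$, a surface of general type with (D) and Picard group $\Z$.

In dimension at least $3$ we find a birational obstruction to (D). We show that (D) fails for all complex complete intersections of degree at least $3$, and for all complex threefolds with Picard group $\Z$ other than $\bP^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equations for the diagonal $\Delta\subset X\times X$ give information on all cycles and sheaves on $X$. The model case is a Grassmannian, whose diagonal is cut out by a section of a bundle of the expected rank. Following Pragacz, Srinivas and Pati \cite{PSP}, we say that a smooth variety $X$ of dimension $n$ \emph{has} (D) if $\Delta$ is the zero scheme of a section of a rank $n$ vector bundle $\cE$ on $X\times X$.

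A line bundle is \emph{cohomologically trivial} if all its cohomology groups vanish. By \cite[Theorem 4 and Lemma 1]{PSP}, a projective surface with \emph{finitely generated} Picard group has (D) if and only if it carries such a line bundle. The main theorem on surfaces, \cite[Theorem 1]{PSP}, states that:
\begin{itemize}
\item every surface has a blow-up with (D);
\item (D) passes to blow-ups, if the Picard group is finitely generated;
\item (D) holds for a list of surfaces, including K3 surfaces with two disjoint smooth rational curves;
\item $\bP^2$ is the only surface with (D) whose Picard group is $\Z$, if the ample generator is assumed effective.
\end{itemize}
In any dimension $\ge2$, the hypotheses of the last item force $X$ to be Fano of index at least $2$ \cite[Theorem 2]{PSP}. Later papers treat particular classes: abelian varieties \cite{De}, symmetric products of curves \cite{BS}, certain Hilbert schemes \cite{Mu}, and flag bundles \cite{KP}. We know of no work extending the above equivalence to irregular surfaces.

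To state our extension, let $a:X\to A$ be the Albanese map of a smooth projective variety over an algebraically closed field $k$, and put
\[
Z=X\times_AX\subset X\times X .
\]
Call a line bundle $L$ on $X\times X$ a \emph{kernel} if $L|_\Delta\cong\omega_X$. Its \emph{trace} is the restriction map
\[
\tau_L:H^n(X\times X,L)\to H^n(X,\omega_X)=k .
\]
We also evaluate $\tau_L$ on cohomology with supports.

Over $\C$, a homomorphism $\varphi:A\to\hat A$ to the dual abelian variety has a class $[\varphi]\in H^{1,1}(A)$, given by its differential. This class need not be rational, or even real. For a line bundle $M$ on a surface $X$ we put
\[
\chi(M,\varphi)=\chi(\cO_X)+\tfrac12\,\mu\cdot(\mu-K_X),\qquad \mu=c_1(M)+a^*[\varphi].
\]

\begin{theorem}\label{main}
Let $X$ be a smooth projective surface over $k$.
\begin{enumerate}
\item[(a)] $X$ has (D) if and only if there is a kernel $L$ whose trace vanishes on $H^2_Z(X\times X,L)$.
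\item[(b)] If $X$ has (D), so does every smooth projective surface with a birational morphism to $X$.
\item[(c)] Let $k=\C$.
\begin{enumerate}
\item[(i)] Suppose that $a(X)$ is a curve $B$, of genus $q$, and let $f:X\to B$ be the induced map. Then $X$ has (D) if and only if, for some line bundle $M$, the sheaves $f_*M$ and $R^1f_*M$ are locally free (possibly zero) and all their indecomposable summands have slope $q-1$.
\item[(ii)] Suppose that $\Omega^1_X$ is globally generated. Then $X$ has (D) if and only if $\chi(M,\varphi)=0$ for some pair $(M,\varphi)$.
\item[(iii)] Suppose that $a$ is birational onto its image, and let $C$ be the union of the curves it contracts. Then $X$ has (D) if and only if, for some pair $(M,\varphi)$, we have $\chi(M,\varphi)=0$ and the cup product
\[
H^1_C(X,M)\otimes H^1_C(X,\omega_X\otimes M^{-1})\to H^2(X,\omega_X)
\]
is zero.
\end{enumerate}
\item[(d)] A K3 surface has (D) if and only if its Picard lattice represents $-4$.
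\end{enumerate}
\end{theorem}

For $A=0$, part (a) is the criterion of \cite{PSP}. If $\End(A)=\Z$, the condition in (c)(ii) asks only for a line bundle with Euler characteristic zero.

One might hope that the equivalence of \cite{PSP} holds without finite generation, and that its characterization of $\bP^2$ holds without the effectivity assumption. Both statements are false.

\begin{theorem}\label{examples}
\begin{enumerate}
\item[(a)] There is a smooth complex projective surface with (D) on which every line bundle has positive Euler characteristic. Its N\'eron--Severi group is $\Z$, generated by an effective ample class, and its canonical bundle is ample.
\item[(b)] Over $\overline{\mathbb F}_7$ there is a smooth projective surface with (D), with Picard group $\Z$ and ample canonical bundle.
\end{enumerate}
\end{theorem}

In higher dimensions (D) is much more restrictive.

\begin{theorem}\label{higher}
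Let $X$ be a smooth complex projective variety of dimension $n\ge3$ with (D).
\begin{enumerate}
\item[(a)] Every holomorphic $n$-form on $X$ is a sum of wedge products of holomorphic forms of degrees less than $n$.
\item[(b)] $X$ is not a complete intersection of degree $\ge3$ in a projective space.
\item[(c)] If $n=3$ and $\Pic(X)$ is finitely generated of rank $1$, then $X\cong\bP^3$.
\end{enumerate}
\end{theorem}

The conclusion of (a) is birationally invariant. Thus no smooth projective variety birational to a smooth hypersurface of degree $\ge n+2$ in $\bP^{n+1}$ has (D), and the first item recalled above fails in every dimension $n\geq3$. Parts (b) and (c) settle the case of cubic threefolds, left open in \cite{PSP}.

Two things are not achieved here. If the Albanese map is generically finite, ramified and of degree at least $2$, Theorem~\ref{main}(a) applies, but we have no numerical form of it beyond the necessary condition in Proposition~\ref{trace}. Also, we do not know whether a surface as in Theorem~\ref{examples}(b) exists over $\C$.

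\section{Preliminaries on (D)}

\subsection{Kernels and traces}
Let $X$ be smooth and projective of dimension $n\ge2$. For a kernel $L$, the line bundle $L^\dagger=L^{-1}\otimes\omega_{X\times X}$ is again a kernel. By Serre duality, $\tau_L$ is dual to the map
\begin{equation}\label{alpha}
k\cong\Ext^n(\cO_\Delta,L^\dagger)\to H^n(X\times X,L^\dagger).
\end{equation}
So \cite[Proposition 1]{PSP}, which rests on the Serre construction, reads as follows.

\begin{lemma}\label{serre}
If $X$ has (D), then $\tau_L=0$ for some kernel $L$. The converse holds if $n=2$.
\end{lemma}

For $L=M\boxtimes(\omega_X\otimes M^{-1})$, the source of $\tau_L$ is $\bigoplus_i\End H^i(X,M)$ and $\tau_L$ is the supertrace. So $\tau_L=0$ exactly when $M$ is cohomologically trivial. In this case $H^n_\Delta(X\times X,L)$ is the space of differential operators on $M$, whose traces are studied in \cite{EF}. This interpretation guides what follows.

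\subsection{Localization along the Albanese map}
Define $d:X\times X\to A$ by $d(x,y)=a(x)-a(y)$, so that $Z=d^{-1}(0)$. If $L$ is a kernel, so is $L\otimes d^*N$ for any $N\in\Pic(A)$. The difference map is used for group varieties in \cite{PSP,De}, and for contracting the diagonal in \cite{CG}.

\begin{proposition}\label{local}
Suppose that $\tau_L$ vanishes on $H^n_Z(X\times X,L)$. Then the kernel $L\otimes d^*N^{-1}$ has trace zero for every sufficiently ample $N\in\Pic(A)$.
\end{proposition}

\begin{proof}
For $N\in\Pic(A)$, let $\alpha_N\in H^n(X\times X,L^\dagger\otimes d^*N)$ be the image of a generator under the map \eqref{alpha} for the kernel $L\otimes d^*N^{-1}$. Write $\alpha=\alpha_{\cO}$. We must show that $\alpha_N=0$ for $N$ sufficiently ample.

Let $Z_m$ be the subscheme defined by the pullback of $\mathfrak m_0^m$, where $\mathfrak m_0$ is the ideal of $0\in A$. Restriction from $H^n(X\times X,L^\dagger)$ to $H^n(Z_m,L^\dagger|_{Z_m})$ is Serre dual to
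\[
\Ext^n(\cO_{Z_m},L)\to H^n(X\times X,L),
\]
which factors through $H^n_Z(X\times X,L)$. The hypothesis therefore gives $\alpha|_{Z_m}=0$ for all $m$. By the theorem on formal functions, $\alpha$ has zero image in the stalk $(R^nd_*L^\dagger)_0$.

Over a neighbourhood of $0$ on which $N$ is trivial, $\alpha_N$ agrees with $\alpha$ up to a scalar. Over $A\setminus\{0\}$ it vanishes, being supported on $\Delta$. Hence $\alpha_N$ lies in the kernel of the edge map
\[
H^n(X\times X,L^\dagger\otimes d^*N)\to H^0(A,R^nd_*L^\dagger\otimes N).
\]
For $N$ sufficiently ample this map is injective, by Serre vanishing and the Leray spectral sequence.
\end{proof}

Lemma~\ref{serre} and Proposition~\ref{local} prove Theorem~\ref{main}(a).

\subsection{Computing traces}
In this subsection $k=\C$ and $g=\dim A$. For $\varphi\in\Hom(A,\hat A)$, let $P_\varphi$ be the pullback of the Poincar\'e bundle under
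\[
A\times A\to A\times\hat A,\qquad (x,y)\mapsto(y,\varphi(x-y)).
\]
It is trivialized along the diagonal $\Delta_A$. The pullbacks of the $P_\varphi$ represent all divisorial correspondences on $X\times X$, that is, all classes in $\Pic(X\times X)/(\Pic X\oplus\Pic X)$. Hence every kernel has the form
\[
L(M,\varphi)=\bigl(M\boxtimes(\omega_X\otimes M^{-1})\bigr)\otimes(a\times a)^*P_\varphi .
\]

We define $[\varphi]$ as the differential of $\varphi$, viewed in
\[
\Hom(T_0A,H^1(A,\cO_A))=H^1(A,\Omega_A^1).
\]
We normalize it so that $[\varphi_N]=c_1(N)$ for $\varphi_N(x)=T_x^*N\otimes N^{-1}$, where $T_x$ is translation by $x$. For a bounded complex $G$ of coherent sheaves on $A$, put
\[
\chi_\varphi(G)=\int_A\ch(G)\,e^{[\varphi]}.
\]
If $X$ is a surface, Grothendieck--Riemann--Roch gives $\chi_\varphi(Ra_*M)=\chi(M,\varphi)$.

\begin{proposition}\label{trace}
Let $L=L(M,\varphi)$ and $G=Ra_*M$. There are a constant $c\ne0$ and a linear map $u:\Hom(G,G)\to H^n_Z(X\times X,L)$ with the following properties.
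\begin{enumerate}
\item[(i)] If $e$ is a projector onto a direct summand $G'$ of $G$, then $\tau_L(u(e))=c\,\chi_\varphi(G')$.
\item[(ii)] If $a$ is generically finite, then $u(\id)$ is nonzero at the generic point of $\Delta$.
\end{enumerate}
In particular, if $X$ has (D), there is a pair $(M,\varphi)$ such that $\chi_\varphi$ vanishes on every direct summand of $Ra_*M$.
\end{proposition}

\begin{proof}
Put $F=(G\boxtimes G^\vee)\otimes P_\varphi$. Grothendieck duality gives $Ra_*(\omega_X\otimes M^{-1})\cong G^\vee[g-n]$. Therefore $R(a\times a)_*L\cong F[g-n]$, and
\[
H^n_Z(X\times X,L)=H^g_{\Delta_A}(A\times A,F).
\]
Under this identification, $\tau_L$ is derived restriction to $\Delta_A$, followed by $\Tr:\Ext^g(G,G)\to H^g(A,\cO_A)\cong\C$.

Choose a basis $v_1,\dots,v_g$ of $T_0A$. Let $\C_0$ be the skyscraper sheaf at $0$, and let $\epsilon_j\in\Ext^1(\C_0,\C_0)$ be the class of its first order deformation along $v_j$. The Koszul resolution shows that the $\epsilon_j$ anticommute, and that their product factors as
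\[
\C_0\to\cO_A[g]\to\C_0[g].
\]
Pull these arrows back by the difference map of $A$ and tensor with $F$. Since $\C_0$ is supported at $0$, the first arrow gives a map
\[
u:\Hom(G,G)=H^0(F|_{\Delta_A})\to H^g_{\Delta_A}(F).
\]
The second arrow is restriction to $\Delta_A$.

(i) On the fibre of the difference map over $x$, the complex $F$ is
\[
R\mathcal Hom\bigl(G,\,T_x^*G\otimes\varphi(x)\bigr).
\]
So $\epsilon_j$ acts on $\Ext^*(G,G)$ by composition with the Kodaira--Spencer class of the family $T_x^*G\otimes\varphi(x)$ along $v_j$. This class is
\[
\kappa_j=\iota_{v_j}\bigl(\at(G)+[\varphi]\cdot\id\bigr)\in\Ext^1(G,G),
\]
where $\at$ is the Atiyah class, normalized so that $\Tr\exp(\at G)=\ch(G)$; see \cite[\S10.1]{HL}. Thus
\[
\tau_L(u(e))=\pm\Tr(\kappa_1\cdots\kappa_g\,e).
\]
The $\kappa_j$ anticommute, because the $\epsilon_j$ do. Hence $\pm\kappa_1\cdots\kappa_g$ is the coefficient of the basis element of $H^0(A,\Omega^g_A)$ in $(\at(G)+[\varphi])^g/g!$. The Atiyah class respects direct sums, so (i) follows.

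(ii) The map $u$ comes from the morphisms of complexes
\[
F|_{\Delta_A}\cong R\mathcal Hom(\cO_{\Delta_A},F)[g]\to R\underline\Gamma_{\Delta_A}F[g],
\]
so it can be computed \'etale locally on $A$. Over a general point of $a(X)$, the variety $X$ is then a disjoint union of sheets $X_i$, each embedded in $A$, and $G$ splits accordingly. Put $L_i=L|_{X_i\times X_i}$. The component of $u(\id)$ on $X_i\times X_i$ is the image of the identity of $M|_{X_i}$ under
\[
\mathcal Ext^n_{A\times A}(\cO_{\Delta_A},L_i)\to\mathcal H^n_{\Delta_A}(L_i).
\]
This map is injective, since $L_i$ has depth $n$ along $\Delta_A$.

The last assertion follows from (i) and Lemma~\ref{serre}.
\end{proof}

\section{Main results for surfaces}

\subsection{(D) within a birational class}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
We may assume that $f:Y\to X$ is the blow-up of a point, with exceptional curve $E$. Choose a kernel $L$ on $X\times X$ with $\tau_L=0$. Then
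\[
L'=(f\times f)^*L\otimes p_2^*\cO_Y(E)
\]
is a kernel on $Y\times Y$. The natural maps $\cO_X\to Rf_*\cO_Y\to Rf_*\cO_Y(E)$ are isomorphisms. So pullback induces an isomorphism $H^2(L)\cong H^2(L')$. It is compatible with restriction to the diagonals and with the pullback $H^2(\omega_X)\to H^2(\omega_Y)$. Hence $\tau_{L'}=0$.
\end{proof}

\subsection{Surfaces of Albanese dimension $1$}
Let $k=\C$ and suppose that $B=a(X)$ is a curve. It is well known that $B$ is smooth and that $A$ is its Jacobian. For a line bundle $M$ on $X$ we have $Rf_*M\cong V_0\oplus V_1[-1]$, where $V_i=R^if_*M$.

We use Weil's theorem \cite{At}: a vector bundle on $B$ admits a holomorphic connection if and only if all its indecomposable summands have degree zero.

\begin{proof}[Proof of Theorem~\ref{main}(c)(i)]
Suppose that $X$ has (D). Take $(M,\varphi)$ as in Proposition~\ref{trace}, and put $t=\int_B[\varphi]$. Every direct summand $V$ of $V_0$ or $V_1$ satisfies
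\[
\chi(V)+t\rk(V)=0 .
\]
In particular the $V_i$ have no torsion. If both vanish we are done. Otherwise $t$ is rational.

Let $\theta$ be the class of the theta divisor $\Theta$. By Poincar\'e's formula $[B]=\theta^{q-1}/(q-1)!$, the number $t$ is the trace of the endomorphism $\varphi_\Theta^{-1}\varphi$ on $T_0A$. So $t$ is an algebraic integer, and hence $t\in\Z$. Tensor $M$ with the pullback of a line bundle of degree $t$ on $B$. Then all summands have $\chi=0$, that is, slope $q-1$.

Conversely, let $M$ be as in the statement, and put $L=L(M,0)$ and $G=Rf_*M$. By duality,
\[
H^2_Z(X\times X,L)=H^1_{\Delta_B}\bigl(B\times B,\;G\boxtimes(G^\vee\otimes\omega_B)\bigr),
\]
and the trace is induced by the evaluation $G\otimes G^\vee\to\cO_B$. It is zero on the terms mixing $V_0$ and $V_1$. So it suffices to show that it vanishes on $H^1_{\Delta_B}(V\boxtimes(V^\vee\otimes\omega_B))$ for $V=V_0,V_1$.

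Choose a cohomologically trivial line bundle $N$ on $B$; it has degree $q-1$. By Weil's theorem, $V\otimes N^{-1}$ has a connection. This identifies its two pullbacks to the formal neighbourhood of $\Delta_B$. On that neighbourhood we get a morphism
\[
V\boxtimes(V^\vee\otimes\omega_B)\to N\boxtimes(N^{-1}\otimes\omega_B)
\]
which restricts to the evaluation on $\Delta_B$.

For a vector bundle $F$ on $B\times B$, the map $H^1_{\Delta_B}(F)\to H^1(F|_{\Delta_B})$ is the connecting map of
\[
0\to F|_{\Delta_B}\to F(*\Delta_B)/F(-\Delta_B)\to F(*\Delta_B)/F\to0 ,
\]
where $*$ allows poles of any order. It is thus functorial in the formal completion of $F$. So our trace factors through that of $N\boxtimes(N^{-1}\otimes\omega_B)$. The latter is zero, as this bundle has no cohomology. Theorem~\ref{main}(a) now applies.
\end{proof}

\subsection{Surfaces of Albanese dimension $2$}
Let $k=\C$. The bundle $\Omega_X^1$ is globally generated exactly when $a$ is unramified. We treat this case together with the case where $a$ is birational onto its image. Put $Y=a(X)$, and let $C$ be the union of the contracted curves, which is empty in the unramified case.

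\begin{lemma}\label{fields}
Either $X$ carries a cohomologically trivial line bundle, or
\[
H^0(X\setminus C,S^mT_X)=0\quad\text{for all } m\ge1 .
\]
\end{lemma}

\begin{proof}
By Stein factorization, $X\setminus C$ is the complement of a finite set in a normal projective surface. So its regular functions are constant.

The differential of $a$ embeds the sheaf $S^mT_X$ in $S^m(T_0A)\otimes\cO_X$. A nonzero section on $X\setminus C$ is therefore a constant tensor, which lies in $S^mT_yY$ for general $y\in Y$. Contracting it with $m-1$ suitable linear forms, we get a nonzero vector of $T_0A$ tangent to $Y$ at all general points. Hence $Y$ is invariant under an abelian subvariety of positive dimension.

This subvariety acts freely on the normalization $Y'$ of $Y$. The singular locus of $Y'$ is finite and invariant, hence empty. Finite groups of arbitrarily large order act freely on $Y'$, so $\chi(\cO_{Y'})=0$. As $X\to Y'$ is birational or \'etale, $\chi(\cO_X)=0$.

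Since $a$ is generically finite, the generic vanishing theorem \cite{GL} gives $H^0(\xi)=H^1(\xi)=0$ for general $\xi\in\Pic^0(X)$. Such a $\xi$ is cohomologically trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)(ii) and (iii)]
Let $L=L(M,\varphi)$. We first define a closed subset $Z_1\subset Z$ and compute the trace on $H^2_{Z_1}(L)$.

If $a$ is unramified, $\Delta$ is open and closed in $Z$. We put $Z_1=Z\setminus\Delta$. The trace vanishes on $H^2_{Z_1}(L)$, since $Z_1$ does not meet $\Delta$.

If $a$ is birational, we put $Z_1=\coprod_yC_y\times C_y$, where $y$ runs over $a(C)$ and $C_y=C\cap a^{-1}(y)$. Near $(y,y)$ the bundle $P_\varphi$ has a trivialization extending the given one on $\Delta_A$. As $H^0_{C_y}$ vanishes for line bundles, the K\"unneth formula gives
\[
H^2_{Z_1}(L)=\bigoplus_yH^1_{C_y}(M)\otimes H^1_{C_y}(\omega_X\otimes M^{-1}),
\]
with trace the cup product. Classes supported over different points $y$ have zero product. So the trace vanishes on $H^2_{Z_1}(L)$ if and only if the cup product in (iii) is zero.

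Together with Lemma~\ref{serre} and Proposition~\ref{trace}(i), applied to $e=\id$, this proves that the stated conditions are necessary.

Suppose conversely that they hold for $(M,\varphi)$. By Lemma~\ref{fields} we may assume that $H^0(X\setminus C,S^mT_X)=0$ for $m\ge1$. In both cases, $Z\setminus Z_1$ is the union of $\Delta\setminus Z_1\cong X\setminus C$ and a set of dimension at most $1$. A set of codimension $\ge3$ does not contribute to local cohomology in degrees $\le2$. We thus have an exact sequence
\[
H^2_{Z_1}(L)\to H^2_Z(L)\to H^0\bigl(X\setminus C,\mathcal H^2_\Delta(L)\bigr).
\]

The sheaf $\mathcal H^2_\Delta(L)$ is the increasing union of the sheaves $\mathcal Ext^2(\cO/\mathcal I_\Delta^{m+1},L)$ for $m\ge0$. The successive quotients are
\[
S^mT_X\otimes\det T_X\otimes L|_\Delta\cong S^mT_X .
\]
So the last term of the exact sequence is one-dimensional. By Proposition~\ref{trace}(ii), it is spanned by the image of $u(\id)$.

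The trace vanishes on $H^2_{Z_1}(L)$, and $\tau_L(u(\id))=c\,\chi(M,\varphi)=0$. Hence it vanishes on $H^2_Z(L)$, and $X$ has (D) by Theorem~\ref{main}(a).
\end{proof}

\subsection{K3 surfaces}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
Here $\Pic(X)$ is finitely generated, so (D) is equivalent to the existence of a cohomologically trivial line bundle. By Riemann--Roch and duality, a class $v$ is cohomologically trivial exactly when $v^2=-4$ and neither $v$ nor $-v$ is effective. This proves necessity.

Suppose that $-4$ is represented. If no class of square $-4$ is effective, we are done. Otherwise choose an effective one, $v$, of least degree for some polarization. Since $v^2<0$, there is a $(-2)$-curve $E$ with $v\cdot E=-m<0$.

The reflected class $v'=v-mE$ has square $-4$ and smaller degree, so it is not effective. Suppose that $-v'$ is effective. As $v+(-v')=mE$ and $|mE|$ has only one member, we get $v=jE$ for an integer $j$. Then $-2j^2=-4$, which is impossible. So $v'$ is cohomologically trivial.
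\end{proof}

\subsection{A surface with (D) and no cohomologically trivial line bundle}
Let $(A,\Theta)$ be a very general principally polarized abelian fivefold with multiplication by $\Z[\sqrt{-5}]$ of signature $(4,1)$. Such varieties arise by deforming $E^5$, where $E=\C/\Z[\sqrt{-5}]$ and the action on the last factor is conjugated.

By Shimura's theorem on the general member of such a family \cite[\S9.9]{BL}, we have $\End(A)=\Z[\sqrt{-5}]$. The Rosati involution is complex conjugation, so $\NS(A)=\Z\theta$, where $\theta=c_1(\Theta)$.

The following result implies Theorem~\ref{examples}(a).

\begin{proposition}
Let $r\ge3$, and let $X\subset A$ be the intersection of three very general members of $|r\Theta|$. Then $\NS(X)=\Z\theta$, and every line bundle on $X$ has positive Euler characteristic. The surface $X$ has (D) if and only if $r$ is even.
\end{proposition}

\begin{proof}
By the Lefschetz theorem, the inclusion $X\subset A$ is the Albanese map. So Theorem~\ref{main}(c)(ii) applies.

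Every $\varphi$ equals $\varphi_\Theta\circ z$ for some $z\in\Z[\sqrt{-5}]$. In a suitable $\theta$-orthonormal basis of $T_0A$, the class $[\varphi]$ has matrix $\mathrm{diag}(z,z,z,z,\bar z)$. Write $z=\frac32r+w+iy$ with $w,y$ real. Then
\begin{align*}
\chi(\cO_X,\varphi)&=\int_Ae^{[\varphi]}(1-e^{-r\theta})^3
=\sum_{j=0}^3(-1)^j\binom3j(z-jr)^4(\bar z-jr)\\
&=3r^3\bigl(20w^2+5r^2-4y^2+24iwy\bigr).
\end{align*}

Taking $z=0$ gives $\chi(\cO_X)=150r^5$, so $h^{2,0}(X)>h^{2,0}(A)$. The monodromy action on vanishing cohomology is irreducible \cite[Chapter 3]{Vo}. Hence, as in the Noether--Lefschetz theorem, the vanishing cohomology of $X$ contains no nonzero Hodge class. By Lefschetz, $H^2(A,\Z)\to H^2(X,\Z)$ is injective with torsion-free cokernel. It follows that $\NS(X)=\Z\theta$.

Replacing $\cO_X$ by a line bundle of class $m\theta$ thus replaces $z$ by $z+m$. For $y=0$ the expression above is positive, which proves the assertion on line bundles. In general it vanishes exactly when $w=0$ and $4y^2=5r^2$, that is, when
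\[
z=\tfrac r2\bigl(3\pm\sqrt{-5}\bigr).
\]
This number lies in $\Z[\sqrt{-5}]$ if and only if $r$ is even.
\end{proof}

\subsection{A surface of general type with (D) and Picard group $\Z$}
We reduce a fake projective plane modulo a prime at which the torsion of its Picard group becomes infinitesimal. This way of producing nonreduced Picard schemes is classical; see \cite{Li}. The vanishing argument at the end follows \cite{GKS}, where it is given over $\C$; see also \cite{Ke}.

Let $S=\mathbb B/\Pi$ be the fake projective plane with $\Aut(S)=(\Z/3)^2$ in the class $(\mathcal C_2,p=2,\{3\})$ of \cite{PY,CS}. We use three facts about it.
\begin{enumerate}
\item[(F1)] $H_1(S,\Z)=\Z/7$; see \cite{CS} and \cite[Table A]{GKS}.
\item[(F2)] There is a unique line bundle $H$ with $3H=K_S$. It satisfies $H^2=1$. Lifts to $H$ of two generators of $\Aut(S)$ have as commutator a primitive cube root of unity \cite[\S3]{GKS}.
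\item[(F3)] Let $F=\Q(\sqrt5)$. The group $\Pi$ is the image in $\mathrm{PU}(2,1)$ of $\Lambda=\mathbf G(F)\cap U$. Here $\mathbf G$ is the special unitary group of a cubic division algebra over $F(\zeta_3)$, and $U=\prod_vU_v$ is a product of parahoric subgroups. These are hyperspecial for $v\nmid6$. At the inert prime $2$, the group $U_2=\mathbf G(F_2)$ is the norm one group of a cubic division algebra over $F_2$ \cite[\S9]{PY}.
\end{enumerate}
To identify $\Pi$ in (F3), note that the image of $\Lambda$ is normal of $3$-power index in a group containing $\Pi$ \cite[1.3]{PY}. So it contains $\Pi$, by (F1), and both groups have Euler characteristic $3$.

Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_7$, with a fixed embedding in $\C$.

\begin{lemma}\label{model}
The surface $S$ has a smooth projective model $\mathcal S$ over $W$ whose special fibre has a connected \'etale cyclic cover of degree $7$.
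\end{lemma}

\begin{proof}
The group $U_2$ surjects onto the norm one subgroup of $\mathbb F_{64}^\times$ over $\mathbb F_4$, which has order $21$. This gives a surjection $U\to\Z/7$.

The prime $31$ splits completely in $F(\zeta_3)$, so $U$ also surjects onto $\mathrm{SL}_3(\mathbb F_{31})^2$. This group has order prime to $7$, since $31\equiv3\pmod 7$. Let $U'$ be the kernel of this surjection, and let $U''\subset U'$ be the kernel of
\[
U\to\Z/7\times\mathrm{SL}_3(\mathbb F_{31})^2 .
\]
Both subgroups are neat, and hyperspecial at $7$. Let $\Lambda'$ and $\Lambda''$ be their intersections with $\mathbf G(F)$. By strong approximation, $\Lambda/\Lambda''=U/U''$.

The quotients $\mathbb B/\Lambda'$ and $\mathbb B/\Lambda''$ are components of PEL Shimura varieties attached to a division algebra, for a datum unramified at $7$. By \cite[\S\S5--6]{Ko}, these have smooth projective models over $W$ with a Hecke action away from $7$, and change of neat level away from $7$ gives \'etale Galois covers. Thus $\Lambda/\Lambda''$ acts on the model $\mathcal Y$ of $\mathbb B/\Lambda''$, and its subgroup $\Lambda'/\Lambda''=\Z/7$ acts freely.

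The centre of $\Lambda$ has order $3$ and acts trivially. Let $Q$ be the quotient of $\Lambda/\Lambda''$ by the image of this centre. It acts freely on the generic fibre, with quotient $S$.

Every element of order $7$ in $Q$ lies in $\Lambda'/\Lambda''$, so it has no fixed point on $\mathcal Y$. For an element of any other prime order, the fixed scheme is smooth over $W$ and has empty generic fibre, so it is empty. Hence $Q$ acts freely, and $\mathcal S=\mathcal Y/Q$ is smooth and projective. The special fibre of $\mathcal Y$ is connected, so the surjection $Q\to\Z/7$ gives the required cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}(b)]
Let $X$ be the special fibre of $\mathcal S$, and write $H$ also for the specialization of $H$. We have $b_2(X)=1$ and $H^2=1$. So $H$ generates $\Pic(X)$ modulo numerical equivalence, and $K_X=3H$ is ample.

Raynaud's theorem \cite[Th\'eor\`eme 4.1.2]{Ra} says that $\underline{\Pic}^\tau$ is flat for a smooth proper scheme over a mixed characteristic discrete valuation ring of absolute ramification index less than $p-1$. By (F1), $\underline{\Pic}^\tau_{\mathcal S/W}$ is therefore finite and flat of order $7$. By Lemma~\ref{model},
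\[
\Hom(\mu_7,\underline{\Pic}_X)=H^1(X,\Z/7)\ne0 .
\]
Hence $\underline{\Pic}^\tau_X=\mu_7$. This group scheme has only one point, so $\Pic(X)=\Z H$.

It remains to show that $H$ is cohomologically trivial. Riemann--Roch gives $\chi(mH)=(m-1)(m-2)/2$. Since $X$ lifts to $W$, Kodaira vanishing holds on $X$ \cite{DI}, so $h^0(4H)=3$. The inequality $h^0(4H)\ge2h^0(2H)-1$ then gives $h^0(2H)\le2$.

As $K_X$ is ample, the automorphisms of $S$ specialize to $X$, by the Matsusaka--Mumford theorem \cite{MM} applied over a finite extension of $W$. Their lifts to $H$ specialize after rescaling. By (F2), we obtain two automorphisms of $H^0(X,2H)$ whose commutator is multiplication by a primitive cube root of unity. Taking determinants shows that $3$ divides $h^0(2H)$. So $h^0(2H)=0$.

It follows that $h^0(H)=0$ and $h^2(H)=h^0(2H)=0$. Since $\chi(H)=0$, the bundle $H$ is cohomologically trivial, and $X$ has (D).
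\end{proof}

\begin{remark}
Here $h^1(\cO_X)=\dim\mathrm{Lie}(\mu_7)=1$, so $h^0(\omega_X)=1$, while the ample generator has no section. No surface of this kind was known to the authors of \cite[Remark 3]{PSP}.
\end{remark}

\section{Higher dimensional varieties}

\subsection{An integrality condition}
From now on $X$ is a smooth complex projective variety of dimension $n\ge3$, and $\cE$ is a bundle realizing (D). Write $c_i=c_i(\cE)$, so that $c_n=[\Delta]$. The proof in \cite{PSP} that the quadric threefold fails (D) uses the integrality of an Euler characteristic on $X$. We apply integrality to $\cE$ viewed as a correspondence.

Define an endomorphism $\Phi$ of $H^*(X,\Q)$ and a number $\lambda$ by
\[
\Phi(x)=p_{2*}\bigl(p_1^*(x\cdot\td X)\cdot\ch\cE\bigr),\qquad \lambda=\frac{(-1)^{n-1}}{(n-1)!}.
\]
Newton's formula gives
\begin{equation}\label{newton}
\ch_n(\cE)=\lambda[\Delta]+(\text{a polynomial in }c_1,\dots,c_{n-1}).
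\end{equation}

\begin{lemma}\label{eigen}
The map $\Phi-\lambda$ is invertible.
\end{lemma}

\begin{proof}
By the Riemann--Roch theorem of Atiyah and Hirzebruch \cite{AH}, $\Phi$ preserves the full lattice $\ch(K^0_{\rm top}(X)\oplus K^1_{\rm top}(X))$. So its eigenvalues are algebraic integers. For $n\ge3$, the number $\lambda$ is not one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}(a)]
Let $x\in H^{n,0}(X)$. For reasons of type, $x\cdot\td X=x$, and only the component of $\ch(\cE)$ in $H^{0,n}\otimes H^{n,0}$ contributes to $\Phi(x)$. In particular $\Phi$ preserves $H^{n,0}$.

Consider a product of two classes on $X\times X$, of types $(i,i)$ and $(n-i,n-i)$ with $0<i<n$. Its component in $H^{0,n}\otimes H^{n,0}$ is the product of their components in $H^{0,i}\otimes H^{i,0}$ and in $H^{0,n-i}\otimes H^{n-i,0}$. By \eqref{newton},
\[
(\Phi-\lambda)H^{n,0}\subset\sum_{0<i<n}H^{i,0}\wedge H^{n-i,0}.
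\]
By Lemma~\ref{eigen}, the left side is all of $H^{n,0}$.
\end{proof}

\begin{lemma}\label{odd}
If $n$ is odd and $b_i(X)=0$ for all odd $i\ne n$, then $b_n(X)=0$.
\end{lemma}

\begin{proof}
The map $\Phi$ preserves parity, so it preserves $H^n(X,\Q)$. The classes $c_1,\dots,c_{n-1}$ have only K\"unneth components of even bidegree. By \eqref{newton}, $\Phi=\lambda$ on $H^n(X,\Q)$. Now apply Lemma~\ref{eigen}.
\end{proof}

\subsection{Complete intersections}

\begin{proof}[Proof of Theorem~\ref{higher}(b)]
Let $X$ have multidegree $(d_1,\dots,d_r)$, with all $d_i\ge2$ and $\prod d_i\ge3$. Write $H^*(X,\Q)=T\oplus P$, where $T$ is spanned by the $n+1$ powers of the hyperplane class $h$, and $P$ is the primitive middle cohomology. We have $hP=0$ and $P\cdot P\subset T$.

Put $g_i=\sum_{j\ge0}(d_i-1)^{j+1}w^j$. The usual formula for the topological Euler characteristic says that $\dim P$ is the coefficient of $w^n$ in
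\[
\frac1{(1+w)^2}\Bigl(\prod_i\frac{d_i}{1-(d_i-1)w}-1\Bigr)
=\sum_i\frac{g_i}{1+w}+\sum_{|I|\ge2}(1+w)^{|I|-2}\prod_{i\in I}g_i .
\]
The term $g_i/(1+w)$ contributes $\bigl((d_i-1)^{n+2}+(-1)^n(d_i-1)\bigr)/d_i\ge0$. Each term with $|I|\ge2$ contributes at least $n+1$. Hence $P\neq0$, and $\dim P\ge n+3$ if $n$ is even.

For odd $n$ this contradicts Lemma~\ref{odd}. Let $n$ be even. For $i<n$ we have $c_i\in T\otimes T+P\otimes T+T\otimes P$. So the only monomial of weight $n$ in $c_1,\dots,c_{n-1}$ which can have a component in $P\otimes P$ is $c_{n/2}^2$. If
\[
c_{n/2}\equiv v'\otimes1+1\otimes v\pmod{T\otimes T},\qquad v,v'\in P,
\]
that component is $2v'\otimes v$. Since $x\cdot\td X=x$ for $x\in P$, formula \eqref{newton} gives $(\Phi-\lambda)P\subset T+\Q v$. By Lemma~\ref{eigen}, $\dim P\le n+2$, a contradiction.
\end{proof}

\subsection{Threefolds with Picard number $1$}

\begin{lemma}\label{quintic}
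The quintic del Pezzo threefold $V_5$ does not have (D).
\end{lemma}

\begin{proof}
The groups $H^2(V_5,\Z)$ and $H^4(V_5,\Z)$ are generated by classes $h$ and $l$, with $h^2=5l$ and $hl=1$. We have $c_1(V_5)=2h$, $c_2(V_5)=12l$ and $c_3(V_5)=4$. Hence $e^{-h}\td V_5=1+l/6$.

Suppose that $\cE$ realizes (D), and denote pullbacks from the two factors by subscripts. The only cohomologically trivial line bundle on $V_5$ is $\cO(-1)$. So \cite[Theorem 4(i)]{PSP} gives $c_1=h_1+h_2$. Write
\[
c_2=b_1l_1+b_2l_2+c\,h_1h_2,\qquad s=b_1+b_2,\qquad m=b_1b_2,
\]
with $b_1,b_2,c\in\Z$. Since $\cE|_\Delta$ is the tangent bundle, $s=12-5c$. The Chern numbers of $\cE$ are
\begin{gather*}
c_1^6=500,\qquad c_1^4c_2=20s+150c,\qquad c_1^2c_2^2=10sc+4m+50c^2,\\
c_2^3=6mc+25c^3,\qquad c_1^3c_3=40,\qquad c_1c_2c_3=24,\qquad c_3^2=4 .
\end{gather*}
Put $N_j=j!\,\ch_j(\cE)$, so that
\begin{align*}
N_2&=c_1^2-2c_2,\qquad N_4=c_1^4-4c_1^2c_2+2c_2^2+4c_1c_3,\\
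N_6&=c_1^6-6c_1^4c_2+9c_1^2c_2^2-2c_2^3+6c_1^3c_3-12c_1c_2c_3+3c_3^2 .
\end{align*}
We find
\begin{gather*}
N_6=-976+780c-50c^3+12m(3-c),\\
(l_1+l_2)N_4=-40+48c-20c^2,\qquad l_1l_2N_2=2-2c .
\end{gather*}
Riemann--Roch on $V_5\times V_5$ now gives
\begin{align*}
720\,\chi(\cE(-1,-1))&=N_6+5(l_1+l_2)N_4+10\,l_1l_2N_2\\
&=-1156+1000c-100c^2-50c^3+12m(3-c).
\end{align*}

The right side must be divisible by $16$. Reducing modulo $4$ shows that $c$ is even. Reducing modulo $16$ then gives $m(3-c)\equiv3\pmod4$. In particular $b_1$ and $b_2$ are odd, so $m\equiv s-1\equiv3-c\pmod4$. Thus $(3-c)^2\equiv3\pmod4$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}(c)]
Since $\Pic(X)$ is finitely generated, $b_1(X)=b_5(X)=0$. By Lemma~\ref{odd}, $b_3(X)=0$. Hence $\chi(\cO_X)=1+h^{2,0}(X)>0$.

If $K_X$ were nef, Miyaoka's inequality \cite{Mi} would give
\[
24\chi(\cO_X)=-K_X\cdot c_2(X)\le0 .
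\]
As the Picard number is $1$, it follows that $X$ is Fano. By the classification \cite{IP}, a Fano threefold with Picard number $1$ and $b_3=0$ is $\bP^3$, the quadric, $V_5$, or a threefold of index $1$ and degree $22$.

The quadric is excluded by \cite[Proposition 12]{PSP}, and $V_5$ by Lemma~\ref{quintic}. The last family is excluded by \cite[Theorem 2]{PSP}.
\end{proof}

\begin{thebibliography}{PSP}

\bibitem[At]{At} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. 85 (1957).

\bibitem[AH]{AH} M. F. Atiyah, F. Hirzebruch, \emph{Vector bundles and homogeneous spaces}, Proc. Sympos. Pure Math. 3 (1961).

\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[BS]{BS} I. Biswas, S. K. Singh, \emph{Diagonal property of the symmetric product of a smooth curve}, C. R. Math. 353 (2015).

\bibitem[CS]{CS} D. Cartwright, T. Steger, \emph{Enumeration of the 50 fake projective planes}, C. R. Math. 348 (2010), and the accompanying tables.

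\bibitem[CG]{CG} X. Chen, F. Gounelas, \emph{When is the diagonal contractible?}, arXiv:2507.21889.

\bibitem[De]{De} O. Debarre, \emph{The diagonal property for abelian varieties}, Contemp. Math. 465 (2008).

\bibitem[DI]{DI} P. Deligne, L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987).

\bibitem[EF]{EF} M. Engeli, G. Felder, \emph{A Riemann--Roch--Hirzebruch formula for traces of differential operators}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[GKS]{GKS} S. Galkin, I. Karzhemanov, E. Shinder, \emph{On automorphic forms of small weight for fake projective planes}, arXiv:1602.06107.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987).

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

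\bibitem[IP]{IP} V. A. Iskovskikh, Yu. G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[KP]{KP} S. Kaji, P. Pragacz, \emph{Diagonals of flag bundles}, preprint.

\bibitem[Ke]{Ke} J. Keum, \emph{A vanishing theorem on fake projective planes with enough automorphisms}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[Ko]{Ko} R. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992).

\bibitem[Li]{Li} C. Liedtke, \emph{A note on non-reduced Picard schemes}, arXiv:0805.0848.

\bibitem[MM]{MM} T. Matsusaka, D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).

\bibitem[Mi]{Mi} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[Mu]{Mu} A. Mukherjee, \emph{Diagonal property and weak point property of higher rank divisors and certain Hilbert schemes}, arXiv:2212.04238.

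\bibitem[PSP]{PSP} P. Pragacz, V. Srinivas, V. Pati, \emph{Diagonal subschemes and vector bundles}, arXiv:math/0609381.

\bibitem[PY]{PY} G. Prasad, S.-K. Yeung, \emph{Fake projective planes}, Invent. Math. 168 (2007); revised version, arXiv:math/0512115.

\bibitem[Ra]{Ra} M. Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque 64 (1979).

\bibitem[Vo]{Vo} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\end{thebibliography}
\end{document}
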